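\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\dDiff}{\mathrm{Diff}^{\delta}}
\newcommand{\cDiff}{\mathrm{Diff}^{\delta}_c}
\newcommand{\BdDiff}{\mathrm{BDiff}^{\delta}}
\newcommand{\Ch}{\widetilde{C}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\gen}{genus}
\DeclareMathOperator{\Lk}{Lk}
\title[Stability for flat manifold bundles]{An elementary proof of homological stability for flat manifold bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nariman proved that, for $n>2$, the homology of the discrete diffeomorphism group of $\#_gS^n\times S^n\setminus\Int(D^{2n})$ stabilizes as $g$ grows. We give a short proof, in a slightly larger range, whose geometric inputs are general position, isotopy extension, the disk theorem and the Whitney trick. Earlier proofs rest on a connectivity theorem of Galatius and Randal-Williams. We prove what is needed of it directly in the manifold, without quadratic modules or Cohen--Macaulay complexes.
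\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of the main result}
If $V$ is a manifold without boundary, $\cDiff(V)$ denotes the discrete group of its compactly supported $C^\infty$-diffeomorphisms. If $M$ is compact, we put $\dDiff(M,\partial)=\cDiff(\Int M)$. Let $W_g=\#_gS^n\times S^n$, and let $W_{g,b}$ be $W_g$ with $b$ open disks removed. An embedding $W_{g,1}\hookrightarrow\Int W_{g+1,1}$ with complementary cobordism $W_{1,2}$ makes $\dDiff(W_{g,1},\partial)$ a subgroup of $\dDiff(W_{g+1,1},\partial)$. We fix an arbitrary such embedding for each $g$, and call the inclusion of groups the \emph{stabilization map}.

Answering the high dimensional form of a question of Morita, Nariman \cite[Theorem 1.1]{Nar} showed that for $n>2$ this map is surjective on $H_k$ if $g\geq 2k+2$ and bijective if $g\geq 2k+3$. Our aim is to give a simple proof of his theorem. It lowers both bounds by one.

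\begin{thm}\label{main}
Let $n>2$. The map
\[
H_k(\BdDiff(W_{g,1},\partial);\bZ)\longrightarrow H_k(\BdDiff(W_{g+1,1},\partial);\bZ)
\]
is surjective if $g\geq 2k+1$ and bijective if $g\geq 2k+2$.
\end{thm}

\begin{rem}
We know of two earlier proofs of stability. The one in \cite{Nar} takes the connectivity of a complex of embedded cores from Galatius and Randal-Williams \cite{GRW}, and a cancellation theorem from \cite{Kreck,GRW12}. It then needs a coloring lemma, a comparison of two stabilization maps, and a chain-level analysis of a relative spectral sequence. The other, indicated in \cite[Remark 1.3]{Nar} and carried out for surfaces in \cite{Nar2}, combines the Mather--Thurston theorem \cite{Thurston} with stability for tangential structures \cite[Theorem 1.4]{GRW}. So both depend on the connectivity theorem of \cite{GRW}. That theorem is first proved for quadratic modules, where it goes back to Charney \cite{Charney}, and is then lifted to manifolds using immersion theory and the Cohen--Macaulay property. We use none of these results.
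\end{rem}

\begin{rem}
The simplification comes from two facts about the number of disjoint copies of $W_{1,1}$ in a simply connected $2n$-manifold. Deleting a connected oriented $n$-dimensional submanifold lowers this number by at most one. Deleting one whose dual sphere has already been deleted does not lower it at all. If noncompact manifolds are allowed, these facts give the acyclicity of the complex of cores by a direct induction.

Several ideas are borrowed. The two facts, and the plan of moving a cycle off one sphere at a time, are geometric counterparts of steps in the algebraic argument of \cite[Sections 3--4]{GRW}. Our complex is a variant of the complex of germs in \cite[Section 3]{Nar}, which is modeled on that of \cite{GRW}. The spectral sequence argument is Quillen's, arranged as by Hatcher and Vogtmann \cite[Section 1]{HV}. Other sources are named where they are used.
\end{rem}

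\begin{rem}
Nariman also identifies the stable homology with that of an infinite loop space \cite[Theorem 1.4]{Nar}. This is a separate argument, based on foliation theory and parametrized surgery, and we do not revisit it.
\end{rem}

\subsection{Conventions and classical tools}
From now on $n\geq3$, and homology is integral. Manifolds of dimension $2n$ are oriented, and embeddings between them preserve orientation. Besides standard homological algebra \cite{Brown}, we use the following.

\begin{itemize}
\item \emph{General position.} In particular, a simply connected manifold stays simply connected if we delete a closed subset that is a finite union of submanifolds of codimension at least $3$.
\item \emph{Isotopy extension and the disk theorem} \cite[Chapter 8]{Hirsch}. Two isotopic embeddings of a compact manifold in a boundaryless manifold $V$ differ by an element of $\cDiff(V)$. If $V^{2n}$ is connected, any two embeddings of a finite disjoint union of $2n$-disks are isotopic.
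\item \emph{The Whitney trick} \cite[Theorem 6.6 and its proof]{Milnor}. Let $A$ and $L$ be transverse, connected, oriented, properly embedded $n$-manifolds without boundary in the interior of a simply connected $2n$-manifold. Two points of $A\cap L$ of opposite sign can be removed, without creating others, by an isotopy of $A$ supported arbitrarily near a Whitney disk. This is an embedded $2$-disk bounded by an arc in $A$ and an arc in $L$, and it may be chosen in general position.
\end{itemize}

We view $W_{1,1}$ as the plumbing of two copies of $S^n\times D^n$, and write $C=S^n\vee S^n$ for the union of the zero sections. Thus $W_{1,1}\setminus C\cong\partial W_{1,1}\times[0,1)$.

\subsection*{Outline of the paper}
Section \ref{collars} contains a lemma on collars, and Section \ref{genus} proves the two facts above. In Section \ref{complex} we deduce that the complex of cores is highly acyclic, and we describe its orbits and stabilizers. Section \ref{proof} proves Theorem \ref{main}.

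\section{Attaching a collar does not change homology}\label{collars}

A chain in the bar complex of $\cDiff(V)$ involves finitely many diffeomorphisms, so it is supported in a compact subset of $V$. The following use of this observation goes back to McDuff \cite[Lemma 3.7]{McDuff}; compare \cite[Section 2]{Nar}.

\begin{lem}\label{collar}
Let $M$ be compact and $V=M\cup(\partial M\times[0,1))$. The inclusion $\dDiff(M,\partial)\subset\cDiff(V)$ is a homology isomorphism.
\end{lem}

\begin{proof}
Given compact sets $A\subset\Int M$ and $B\subset V$, pushing inwards along the collar gives $f\in\cDiff(V)$ that fixes $A$ pointwise and has $f(B)\subset\Int M$. For surjectivity, let $B$ support a given cycle. Conjugation by $f$ moves the cycle into the subgroup and preserves its homology class. For injectivity, suppose that a cycle $z$ of the subgroup bounds a chain $c$ of $\cDiff(V)$. Let $A$ support $z$ and $B$ support $c$. Then $fcf^{-1}$ is a chain of the subgroup with boundary $fzf^{-1}=z$.
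\end{proof}

\section{Deleting a submanifold lowers the genus by at most one}\label{genus}

Let $U$ be a $2n$-manifold, which may be noncompact and may have boundary.

\begin{defn}
A \emph{sphere} in $U$ is an embedded $S^n\subset\Int U$ with trivial normal bundle. A \emph{core} is a union of two spheres that meet transversely in exactly one point. We write $\gen(U)$ for the supremum of the numbers of pairwise disjoint cores in $U$.
\end{defn}

A core has a plumbing neighborhood, so it is the image of $C$ under an embedding of $W_{1,1}$. Clearly $\gen(W_{g,1})\geq g$.

We shall make new spheres in two ways. First, a sphere has disjoint parallel copies arbitrarily close to it. Second, disjoint spheres $A$ and $B$ can be \emph{tubed} along an arc joining them: thicken the arc to a copy of $D^n\times[0,1]$ meeting $A\cup B$ in its two end disks, and replace these disks by $S^{n-1}\times[0,1]$. A normal framing of a sphere can be prescribed freely over a disk, so $A$ and $B$ have framings that match the product framing of the tube. Hence the result $A\#B$ has trivial normal bundle. Since the normal bundle of the arc has rank $2n-1>n$, the thickening can be chosen so that $A\#B$ represents either of the classes $[A]\pm[B]$.

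In the next two lemmas, $L\subset\Int U$ is a connected oriented $n$-dimensional submanifold without boundary that is closed as a subset of $U$. It need not be compact. The first lemma is Norman's trick \cite{Norman}.

\begin{lem}\label{norman}
Let $S$ be a sphere that meets $L$ transversely in exactly one point. Any $r$ disjoint cores in $U\setminus S$ can be turned into $r$ disjoint cores in $U\setminus(S\cup L)$ by altering only those of their spheres that meet $L$. In particular,
\[
\gen(U\setminus(S\cup L))=\gen(U\setminus S).
\]
\end{lem}

\begin{proof}
Make the $2r$ spheres transverse to $L$, with their crossing points off $L$. Suppose that one of them, $A$, meets $L$ at $x$. Take a parallel copy $S'$ of $S$ that misses the $2r$ spheres and meets $L$ transversely in a single point $x'$. Join $x$ to $x'$ by an arc in $L$ that avoids the finitely many other points at which $L$ meets $S$ or the $2r$ spheres. Tube $A$ to $S'$ using a thin normal disk bundle of $L$ over this arc. The new sphere misses $S$, meets the other $2r-1$ spheres exactly as $A$ did, and has one point fewer on $L$. Repeat.
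\end{proof}

\begin{lem}\label{cut}
If $U$ is simply connected, then $\gen(U\setminus L)\geq\gen(U)-1$.
\end{lem}

\begin{proof}
Consider all systems of $r$ disjoint cores $A_1\cup B_1,\dots,A_r\cup B_r$ in $U$, with oriented spheres, for a fixed $r\leq\gen(U)$. We first find one whose intersection numbers with $L$ satisfy
\begin{equation}\tag{$*$}
A_i\cdot L=B_i\cdot L=0\qquad\text{for all }i\geq2.
\end{equation}
We may assume that some sphere in some system has nonzero intersection number. Choose a system in which the least positive value $d$ occurs, and relabel so that $A_1\cdot L=d$.

For $i\geq2$, tube $A_i$ to a parallel copy of $A_1$ along an arc whose interior misses all the spheres. This gives a sphere $A_i'$ with $A_i'\cdot L=A_i\cdot L\pm d$, where we may choose the sign. The union $A_i'\cup B_i$ is a core, and it meets the other $r-1$ cores only in one point of $A_i'\cap B_1$. Lemma \ref{norman}, with $(B_i,A_i')$ in the role of $(S,L)$, removes this point by altering $B_1$ alone. We have thus changed $A_i\cdot L$ by $\pm d$ while altering only $A_i$ and $B_1$. The same can be done for $B_i$. By repeating these moves we bring all the numbers in $(*)$ into $\{0,\dots,d-1\}$. They then vanish, by the minimality of $d$.

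Discard the first core, and put the others in general position with respect to $L$. By $(*)$, the points at which any remaining sphere meets $L$ can be paired off with opposite signs. Cancel the pairs one at a time by the Whitney trick. As $2+n<2n$, each Whitney disk can be chosen to miss all the other spheres, so the intersections among the spheres do not change. We obtain $r-1$ disjoint cores in $U\setminus L$.
\end{proof}

\section{The complex of tethered cores}\label{complex}

Let $\Lambda\subset W_{1,1}$ be the union of $C$ and an embedded arc, the \emph{tether}. The arc leaves $C$ normally at a point other than the crossing point, runs through $\Int W_{1,1}\setminus C$, and ends transversely at a point $o\in\partial W_{1,1}$.

\begin{defn}
A \emph{tethered core} $v$ in $U$ is the germ along $\Lambda$ of a diffeomorphism $\phi$ from an open neighborhood of $\Lambda$ in $W_{1,1}$ onto an open subset of $U$. In particular $\phi(o)\in\partial U$. Its \emph{image} is $|v|=\phi(\Lambda)$, its \emph{body} $\bar v$ is the germ of $\phi$ along $C$, and its \emph{foot} is the germ of $\phi$ at $o$. Let $X(U)$ be the simplicial complex whose simplices are the finite sets $\sigma$ of tethered cores with disjoint images. We write $|\sigma|\subset U$ for the union of these images.
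\end{defn}

If $U$ is connected, then any $r$ bodies with disjoint images and any $r$ feet at distinct points of $\partial U$ belong to a simplex. Indeed, we can join them by disjoint arcs and extend the germs over tubular neighborhoods of the arcs. The only obstruction to matching the germs at the two ends of an arc is orientation, and both germs preserve it. We refer to this as \emph{tethering}.

If $V\subset U$ is open, then $X(V)$ is a full subcomplex of $X(U)$, and
\[
X(V)\cap\Lk(\sigma)=X(V\setminus|\sigma|)
\]
for every simplex $\sigma$ of $X(U)$.

\begin{lem}\label{link}
If $U$ is simply connected and $\sigma$ has $a$ vertices, then $U\setminus|\sigma|$ is simply connected and has genus at least $\gen(U)-a$.
\end{lem}

\begin{proof}
Simple connectivity follows from general position, so it suffices to bound the genus when $a=1$. Deleting the first sphere lowers it by at most one, by Lemma \ref{cut}. Deleting the second does not change it, by Lemma \ref{norman}. Nor does deleting the tether, since cores in general position miss an arc.
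\end{proof}

The next lemma is the usual link argument (see \cite[Proposition 2.5]{GRW} or \cite[Section 2.1]{HV}), stated for one cycle. Simplicial chain complexes $\Ch_*$ are oriented and augmented, so $\widetilde H_{-1}=0$ means that a complex is nonempty.

\begin{lem}\label{push}
Let $Y$ be a full subcomplex of $X$, and let $z$ be a $k$-cycle of $X$. Suppose that $\widetilde H_{k-a}(Y\cap\Lk(\sigma))=0$ whenever $\sigma$ is a face of a simplex of $z$ and has $a\geq1$ vertices, none of them in $Y$. Then $z$ is homologous to a cycle of $Y$.
\end{lem}

\begin{proof}
Call the vertices outside $Y$ bad. Let $a$ be the largest number of bad vertices in a simplex of $z$, and suppose $a\geq1$. Write $z=\sum_\sigma\sigma*y_\sigma+z_0$. Here the $\sigma$ are distinct simplices consisting of $a$ bad vertices, $y_\sigma$ is a $(k-a)$-chain of $Y\cap\Lk(\sigma)$, and the simplices of $z_0$ have fewer than $a$ bad vertices. The terms of $\partial z=0$ with $a$ bad vertices give $\partial y_\sigma=0$. So $y_\sigma=\partial c_\sigma$ in $Y\cap\Lk(\sigma)$, and
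\[
z-(-1)^a\sum_\sigma\partial(\sigma*c_\sigma)=z_0-(-1)^a\sum_\sigma\partial\sigma*c_\sigma .
\]
This cycle has smaller $a$. It has no new faces consisting of bad vertices, so it satisfies the hypothesis and we can iterate.
\end{proof}

\begin{thm}\label{acyclic}
Let $U$ be a simply connected $2n$-manifold with nonempty boundary, and let $k\geq-1$. If $\gen(U)\geq2k+3$, then $\widetilde H_k(X(U))=0$.
\end{thm}

\begin{proof}
We use induction on $k$, for all $U$ at once. Choose a core $S\cup T$ in $U$. Tethering it settles the case $k=-1$. Let $k\geq0$ and let $z$ be a $k$-cycle. For $a\geq1$ we have
\begin{equation}\tag{$**$}
\gen(U)-a-1\geq2(k-a)+3 .
\end{equation}
All the open subsets of $U$ that occur below are simply connected and have nonempty boundary.

\textbf{Step 1:} \emph{Moving $z$ off $S$.} Perturb the core so that $S$ meets the image of each vertex of $z$ in a finite set. Let $\sigma$ be a face of a simplex of $z$, with $a\geq1$ vertices. Then $S\setminus|\sigma|$ is connected, and it is closed in $U\setminus|\sigma|$. Lemmas \ref{cut} and \ref{link} give
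\[
\gen\bigl(U\setminus(|\sigma|\cup S)\bigr)\geq\gen(U\setminus|\sigma|)-1\geq\gen(U)-a-1 .
\]
By $(**)$ and induction, $\widetilde H_{k-a}(X(U\setminus S)\cap\Lk(\sigma))=0$. By Lemma \ref{push}, $z$ is homologous to a cycle $z'$ of $X(U\setminus S)$.

\textbf{Step 2:} \emph{Moving $z'$ off $T$.} Keeping $S$ fixed, perturb $T$ so that it meets the image of each vertex of $z'$ in a finite set. Let $\sigma$ be a face of a simplex of $z'$, with $a\geq1$ vertices. Now $S$ is a sphere in $U\setminus|\sigma|$, and it meets the connected submanifold $T\setminus|\sigma|$ transversely in one point. Lemma \ref{norman}, followed by the estimate of Step 1, gives
\[
\gen\bigl(U\setminus(|\sigma|\cup S\cup T)\bigr)=\gen\bigl(U\setminus(|\sigma|\cup S)\bigr)\geq\gen(U)-a-1 .
\]
As before, $z'$ is homologous to a cycle $z''$ of $X(U\setminus(S\cup T))$.

\textbf{Step 3:} \emph{Coning off.} Tether $S\cup T$ in the complement of the images of the finitely many vertices of $z''$. This gives a vertex whose link contains $z''$, so $z''$ is a boundary.
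\end{proof}

\subsection{Orbits and stabilizers}
As in \cite[Corollary 4.4]{GRW12}, transitivity will follow from connectedness by exchanging adjacent vertices. We work in the closed manifold $W_m$, where the tethers need no separate treatment.

The manifolds $W_{1,1}=D^{2n}\#(S^n\times S^n)$ and $D^{2n}$ agree near their boundaries. So an embedded copy of either can be replaced by the other.

\begin{lem}\label{swap}
Let $V$ be a connected $2n$-manifold without boundary, and let $e,e'\colon W_{1,1}\to V$ be embeddings with disjoint images. Then $\tau e=e'$ for some $\tau\in\cDiff(V)$.
\end{lem}

\begin{proof}
Replace both copies of $W_{1,1}$ by disks, interchange the two parametrized disks by the disk theorem, and put the copies of $W_{1,1}$ back.
\end{proof}

\begin{lem}\label{extend}
If $1\leq a\leq m-2$, then any two embeddings $e,e'\colon W_{a,1}\to W_m$ differ by a diffeomorphism of $W_m$.
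\end{lem}

\begin{proof}
First let $a=1$. Remove a small open disk away from $e(C)\cup e'(C)$ to get $U\cong W_{m,1}$, and tether the germs of $e$ and $e'$ along $C$ in $U$. Since $m\geq3$, Theorem \ref{acyclic} joins the resulting vertices by an edge path. Let $\phi_0,\dots,\phi_l$ represent its vertices. Choose an embedding $\rho\colon W_{1,1}\to W_{1,1}$, isotopic to the identity, with image very close to $C$. Then all the $\phi_i\rho$ are defined, consecutive ones have disjoint images, $\phi_0\rho=e\rho$ and $\phi_l\rho=e'\rho$. In the sequence
\[
e,\ \phi_0\rho,\ \dots,\ \phi_l\rho,\ e'
\]
each term differs from the next by a diffeomorphism, by isotopy extension at the two ends and by Lemma \ref{swap} in between.

Now let $a>1$. Regard $W_{a,1}$ and $W_m$ as obtained from $W_{a-1,1}$ and $W_{m-1}$ by replacing an interior disk with $W_{1,1}$. By the case $a=1$, we may assume that $e$ and $e'$ both map the first of these copies of $W_{1,1}$ identically onto the second. Restoring the disks gives two embeddings $W_{a-1,1}\to W_{m-1}$ that map disk to disk identically. By induction they differ by a diffeomorphism of $W_{m-1}$. It is the identity on the disk, so it induces the required diffeomorphism of $W_m$.
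\end{proof}

Write $W_m=W_{m,1}\cup D$ with $D$ a closed disk, and regard $G_m=\dDiff(W_{m,1},\partial)$ as the group of diffeomorphisms of $W_m$ that are the identity near $D$. The manifold
\[
N_a=W_m\setminus\Int W_{m-a,1}
\]
is obtained by attaching $a$ copies of $W_{1,2}$ to $D$ in succession. Hence $N_a\cong W_{a,1}$, and $G_{m-a}=\cDiff(W_m\setminus N_a)$.

Let $F$ be the simplicial complex whose vertices are all possible feet in $W_{m,1}$, and whose simplices are the finite sets of feet located at distinct points. Every finite subcomplex of $F$ lies in the link of a vertex, so $F$ is acyclic. Taking feet defines a $G_m$-invariant simplicial map $X(W_{m,1})\to F$ that is injective on each simplex. In particular, the stabilizer $G_\sigma\subset G_m$ of a simplex $\sigma$ fixes each vertex of $\sigma$. As the vertices are germs, this means that
\[
G_\sigma=\cDiff\bigl(W_m\setminus(D\cup|\sigma|)\bigr).
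\]

\begin{prop}\label{orbits}
Every simplex of $F$ with at most $m$ vertices lifts to $X(W_{m,1})$. If $\sigma$ is a simplex of $X(W_{m,1})$ with $a$ vertices, where $1\leq a\leq m-2$, then:
\begin{enumerate}
\item every simplex with the same feet as $\sigma$ lies in the $G_m$-orbit of $\sigma$;
\item $G_\sigma$ contains a $G_m$-conjugate of $G_{m-a}$ whose inclusion in $G_\sigma$ is a homology isomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
The first statement follows by tethering disjoint cores. For the others, thicken the disk, the cores and the tethers that make up $Z=D\cup|\sigma|$. This gives arbitrarily small compact regular neighborhoods $N$ of $Z$, with $N\setminus Z\cong\partial N\times[0,1)$. Each is a boundary connected sum of a disk and $a$ copies of $W_{1,1}$, so $N\cong W_{a,1}$.

(1) Let $\phi_i$ and $\phi_i'$ represent corresponding vertices of $\sigma$ and of a simplex $\sigma'$ with the same feet. The map $\phi_i'\phi_i^{-1}$ is the identity near $\phi_i(o)$. So these maps, together with the identity near $D$, define a local diffeomorphism from a neighborhood of $Z$ to $W_m$. It is injective on $Z$, hence an embedding on a small $N$. By Lemma \ref{extend}, this embedding extends to a diffeomorphism $f$ of $W_m$. Then $f\in G_m$ and $f\sigma=\sigma'$.

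(2) By Lemma \ref{collar}, the inclusion $\cDiff(W_m\setminus N)\subset G_\sigma$ is a homology isomorphism. By Lemma \ref{extend}, some diffeomorphism $f$ of $W_m$ carries $N$ onto $N_a$. By the disk theorem in $\Int N_a$, we may take $f$ to be the identity near $D$. Then $f\in G_m$, and $f$ conjugates $\cDiff(W_m\setminus N)$ to $G_{m-a}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\begin{proof}
We use induction on $k$. The case $k=0$ is trivial, so let $k\geq1$ and $g\geq2k+1$. Put $m=g+1$, $G=G_{g+1}$ and $X=X(W_{g+1,1})$. The homology of $G$ with coefficients in the chain complex $\Ch_*(X)$ is computed by a spectral sequence \cite[VII.5]{Brown} with
\[
E^1_{p,q}=H_q(G;\Ch_p(X))=\bigoplus_\sigma H_q(G_\sigma),\qquad p\geq-1,\ q\geq0 .
\]
The second equality is Shapiro's lemma, $\sigma$ runs over representatives of the orbits of $p$-simplices, and $E^1_{-1,q}=H_q(G)$. By Theorem \ref{acyclic},
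\[
E^\infty_{p,q}=0\qquad\text{if }2(p+q)+2\leq g .
\]

\emph{Claim: $E^2_{p,q}=0$ if $p\geq0$, $q<k$ and $p+2q+2\leq g$.}

Taking feet gives a chain map
\[
\psi_*\colon E^1_{*,q}\longrightarrow H_q(G;\Ch_*(F))=H_q(G)\otimes\Ch_*(F),
\]
which on each summand is induced by $G_\sigma\subset G$. Its target is exact because $F$ is acyclic. So it suffices to show that $\psi_p$ is injective and $\psi_{p+1}$ is surjective.

Since $p+1\leq m-2$, Proposition \ref{orbits} identifies $\psi_p$ with a direct sum of copies of $H_q(G_{g-p})\to H_q(G)$. As $g-p\geq2q+2$, this is an isomorphism by induction. Next, every $(p+1)$-simplex of $F$ lifts to a simplex $\sigma$ of $X$, and we need $H_q(G_\sigma)\to H_q(G)$ to be onto. This is trivial for $q=0$. For $q\geq1$ we have $p+2\leq m-2$, so the map is identified with $H_q(G_{g-p-1})\to H_q(G)$. As $g-p-1\geq2q+1$, it is onto by induction. This proves the claim.

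\emph{Surjectivity.} We have $E^\infty_{-1,k}=0$. The differentials $d^r$, $r\geq2$, into this position start at positions with $p+q=k$ and $q<k$. There $p+2q+2\leq2k+1\leq g$, so they vanish by the claim. Hence
\[
d^1\colon\bigoplus_vH_k(G_v)\longrightarrow H_k(G)
\]
is onto. By Proposition \ref{orbits}(2), each summand has the same image as $H_k(G_g)$. So $H_k(G_g)\to H_k(G)$ is onto.

\emph{Injectivity.} Suppose that $g\geq2k+2$. Then $E^\infty_{0,k}=0$. The differentials $d^r$, $r\geq2$, into this position start at positions with $p+q=k+1$ and $q<k$. There $p+2q+2\leq2k+2\leq g$, so they vanish as well. Hence $E^2_{0,k}=0$, which says that
\[
H_k(G;\Ch_1(X))\xrightarrow{d^1}H_k(G;\Ch_0(X))\xrightarrow{d^1}H_k(G)
\]
is exact.

Identify $N_1=W_{g+1}\setminus\Int W_{g,1}$ with $W_{1,1}$ in such a way that the image $C_0$ of $C$ misses $D$. Tether this core in $W_{g+1,1}\setminus W_{g,1}$ to obtain a vertex $v_0$, which is fixed by $G_g$. The map $H_k(G_g)\to H_k(G)$ factors as $d^1\circ\iota$, where
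\[
\iota\colon H_k(G_g)\longrightarrow H_k(G;\Ch_0(X)),\qquad[y]\longmapsto[y\otimes v_0].
\]
If $x$ lies in the kernel of $d^1\circ\iota$, then by exactness $\iota(x)$ comes from $H_k(G;\Ch_1(X))$. Lemma \ref{last} below shows that $x=0$.
\end{proof}

It remains to prove one lemma, which holds for all $g$ and $k$. The idea is to forget the tethers and to let diffeomorphisms move the disk $D$.

\begin{lem}\label{last}
There is a homomorphism $\pi$ defined on $H_k(G;\Ch_0(X))$ such that $\pi\circ\iota$ is injective and $\pi$ vanishes on the image of $H_k(G;\Ch_1(X))$.
\end{lem}

\begin{proof}
Let $\Gamma$ be the discrete group of orientation preserving diffeomorphisms of $W_{g+1}$. It acts on the set $\mathcal B$ of germs along $C$ of embeddings into $W_{g+1}$. The inclusion $G\subset\Gamma$ and the map $v\mapsto\bar v$ induce
\[
\pi\colon H_k(G;\Ch_0(X))\longrightarrow H_k(\Gamma;\bZ[\mathcal B]).
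\]

The stabilizer of $\bar v_0$ in $\Gamma$ is $K=\cDiff(W_{g+1}\setminus C_0)$. By Shapiro's lemma, $H_k(K)$ is a summand of the target of $\pi$, and $\pi\circ\iota$ is the map into this summand induced by $G_g\subset K$. But $W_{g+1}\setminus C_0$ is $W_{g,1}$ with an open collar attached. So $\pi\circ\iota$ is injective by Lemma \ref{collar}.

The image of $H_k(G;\Ch_1(X))$ is generated by the classes $[y\otimes w]-[y\otimes v]$, where $\sigma=\{v,w\}$ is an edge and $y$ is a cycle of $G_\sigma$. The connected set $D\cup|\sigma|$ has a connected open neighborhood $V$ disjoint from the support of $y$. Lemma \ref{swap}, applied to thin plumbings around the two cores, gives $\tau\in\cDiff(V)\subset\Gamma$ with $\tau\bar v=\bar w$. This $\tau$ commutes with every diffeomorphism occurring in $y$. Since $\Gamma$ acts trivially on $H_k(\Gamma;\bZ[\mathcal B])$ \cite[III.8]{Brown}, we get
\[
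[y\otimes\bar v]=[\tau y\tau^{-1}\otimes\tau\bar v]=[y\otimes\bar w].\qedhere
\]
\end{proof}

\end{document}
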